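\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Uaa}{U_\parallel}
\newcommand{\Uab}{U_\perp}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cT}{{\cal T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathop{\rm Tr}}
\begin{document}

\title{Superconducting Order in a Repulsive Multi-Band Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The half-filled $N$-band Hubbard model with intraband repulsion $\Uaa$ and
interband repulsion $\Uab$ is treated rigorously. For $\Uaa<\Uab$, strong
coupling, arbitrarily weak interband hopping and large but finite $N$, the pair
correlation of a chain is proved to stay of order $N^2$ out to distances
$\exp(cN^{1/10})$. Weakly coupled chains with flux $\pi$ are proved to have
superconducting long-range order. For $\Uaa>\Uab$ the on-site pair
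susceptibility is bounded at every coupling.
\end{abstract}

\maketitle

Orbital degeneracy offers one of the simplest routes from repulsion to pairing,
since electrons in one band can be bound by the charge fluctuations of the
others. Superconducting tendencies have been found by bosonization in two-band
chains \cite{Mutta,Shelton}, by dynamical mean-field theory in two-band and
three-component models \cite{Koga,Inaba}, and in recent simulations of
multicomponent fermions \cite{Chen,Lin}. Salkola and Balatsky \cite{SB}
considered a chain with many degenerate bands. From one-loop scaling and a
solvable forward-scattering limit, they argued that superconducting fluctuations
dominate if the interband repulsion exceeds the intraband one and the bands are
sufficiently numerous.

These studies are perturbative, approximate or numerical. Pairing order has been
proved for fermions with an explicit pair-hopping term \cite{Koma} and, very
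recently, for the strongly attractive Hubbard model \cite{Mishra}. In the
half-filled repulsive one-band model it has been proved to be absent
\cite{Kubo,absence}. We know of no proof of superconducting order for the
interaction of Ref.~\cite{SB} at any finite number of bands.

In this paper we give such a proof, and we show that the inequality between the
two repulsions is sharp for on-site pairing. We first show that the repulsion of
the total charge is screened, and that weak hopping between the bands then locks
their pair phases together. An infrared bound, derived from one-electron hopping
alone, carries this order to long distances. We end with the opposite inequality.

Let $\Lambda$ be a periodic lattice of side $L\equiv2\pmod 4$ in $D=1$, $2$ or $3$
dimensions. The Hamiltonian is
\begin{align}
H={}&-\sum_{x\mu}t_\mu\zeta_\mu(x)\sum_{\alpha\alpha'\sigma}M_{\alpha\alpha'}
 \big(c^\dagger_{x\alpha\sigma}c_{x+\hat\mu,\alpha'\sigma}+h.c.\big)\nonumber\\
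 &+\tfrac12\sum_{x\alpha\alpha'}U_{\alpha\alpha'}
 (\rho_{x\alpha}-1)(\rho_{x\alpha'}-1),
\label{H}
\end{align}
where $\alpha=1,\ldots,N$ is the band, or colour, index, $\sigma$ is the spin, and
$\rho_{x\alpha}=\sum_\sigma c^\dagger_{x\alpha\sigma}c_{x\alpha\sigma}$. The
diagonal elements of $U$ equal $\Uaa\ge0$ and the others equal $\Uab\ge0$. The
shift of $\rho$ by one is a chemical potential which fixes half filling. The
hopping is $t_1=t$ along the chains and $t_2=t_3=t_\perp\le t$ between them. The
signs $\zeta_\mu(x)=(-1)^{x_1+\cdots+x_{\mu-1}}$ put flux $\pi$ through each
plaquette and are absent in one dimension. The colours are mixed by
\begin{equation}
M=1+\lambda\Gamma,\qquad
\Gamma_{\alpha\alpha'}=N^{-1/2}\Big[\cos\frac{2\pi\alpha\alpha'}{N}
+\sin\frac{2\pi\alpha\alpha'}{N}\Big],\qquad 0\le\lambda<1 .
\end{equation}
The Hartley matrix $\Gamma$ is symmetric and orthogonal, so the bands have hopping
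amplitudes $t(1\pm\lambda)$. For $D=1$ and $\lambda=0$, Eq.~(\ref{H}) is the model
of Ref.~\cite{SB}.

We label the $\cN=N|\Lambda|$ orbitals by $i=(x,\alpha)$ and write the hopping term
as $K=-\sum t_{ij}c^\dagger_{i\sigma}c_{j\sigma}$. Let
$q_x=\sum_\alpha(\rho_{x\alpha}-1)$ be the charge of a site, let $p_i$ project on
single occupancy of $i$, and let $P=\sum_ip_i$. Up to a constant,
\begin{equation}
H=H_0+\tfrac12\Uab\sum_xq_x^2,\qquad H_0=K+\tfrac12VP,\qquad V=\Uab-\Uaa .
\label{split}
\end{equation}
For $V>0$ we put $\epsilon=t/V$ and $J=4t^2/V$. The pair field and its correlation
function are
\begin{equation}
\Delta_x=\sum_\alpha c_{x\alpha\downarrow}c_{x\alpha\uparrow},\qquad
\Phi_x=(\Delta_x+\Delta_x^\dagger)/N,\qquad \cC(x)=\av{\Phi_0\Phi_x}.
\end{equation}
Thus $\cC(x)=2\av{\Delta_0^\dagger\Delta_x}/N^2$ for $x\neq0$. Averages are taken in
the Gibbs state at temperature $T=1/\beta$, and $T=0$ means the limit at fixed $L$.
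They are translation invariant, because a translation changes $H$ only by signs of
the $c$'s. Throughout, $C_0$ denotes absolute constants. Constants $C$ may depend on
$\lambda,t,t_\perp,\Uaa,\Uab$, but never on $N$, $L$ or $T$.

We prove two statements.

($i$) For every $0<\lambda<1$ there are positive $\theta$, $g$ and $L_0$, depending
only on $\lambda$, with the following property. Let $0\le\Uaa<\Uab$,
$0<t\le\theta V$, $0<t_\perp\le\theta t$ and $L\ge L_0$. Then, for all $N$ above a
threshold independent of $L$ and $T$,
\begin{align}
\cC(r)&\ge g-CN^{-1/10}(1+\ln r) &&(D=1,\ T=0,\ r\ge1),\label{main1}\\
\cC(x)&\ge g-CN^{-1/10}\quad\text{for all }x
 &&(D=2,\ T=0;\ \ D=3,\ T\le\theta J).\label{main2}
\end{align}
In the same range, the total charge and spin of a site obey
\begin{equation}
|\av{q_xq_y}|/N^2\le C/N,\qquad
|\av{{\bf S}_x\cdot{\bf S}_y}|/N^2\le C_0\epsilon^2\ll g .
\label{other}
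\end{equation}
Hence pairing dominates these two channels in a chain out to $r=\exp(cN^{1/10})$,
for some $c>0$. In two and three dimensions there is off-diagonal long-range order
at fixed $N$ as $L\to\infty$.

($ii$) If $\Uaa>\Uab\ge0$, then for all $N$, $D$, $t$, $t_\perp$, $T$ and $\lambda$,
including $\lambda=0$,
\begin{equation}
\int_0^\beta d\tau\,\av{\Phi_k(\tau)\Phi_k^\dagger}\le\frac1{N(\Uaa-\Uab)},\qquad
\sum_x\cC(x)^2\le C\big(N^{-1/2}+T/N\big)^2 .
\label{converse}
\end{equation}
Here $\Phi_k=|\Lambda|^{-1/2}\sum_xe^{ikx}\Phi_x$ and
$A(\tau)=e^{\tau H}Ae^{-\tau H}$.

{\it Screening of the Total Charge.}
Let $V>0$ and let $E_0$ be the ground-state energy of $H$. We claim that, for large
$N$ and any state $\av{\cdot}_*$,
\begin{equation}
E_0\le\av{H_0}_*+C_0(V+t)\sum_x\av{|q_x|}_*+C\sqrt N\,|\Lambda| .
\label{screen}
\end{equation}
To see this, we measure each charge coarsely and then correct it.

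Put $W=\lceil N^{1/4}\rceil$. Let $\chi(r)=W^{-1/2}\cos(\pi r/2W)$ for $|r|\le W$,
and $\chi=0$ otherwise. At every site apply the measurement with Kraus operators
$\chi(q_x-m)$, $m\in\mathbb Z$. Since
\[
\sum_r\chi(r)^2=1,\qquad \sum_r\chi(r)\chi(r+1)=\cos(\pi/2W),
\]
this leaves $P$ unchanged and multiplies $K$ by $\cos^2(\pi/2W)$. The cost is at most
$C_0tN/W^2$ per site. After the outcome $m$ we have $|q_x-m|<W$, so the mean of $|m|$
is at most $\av{|q_x|}_*+W$.

If $m>0$, remove $m$ electrons from $x$ one at a time, using the Kraus operators
$c_{x\alpha\sigma}n_x^{-1/2}$, where $n_x=N+q_x$. Throughout, $n_x>N-W\ge N/2$. Each
step changes $P$ by one. If $A$ is the part of $K$ that moves an electron onto $x$,
the step replaces it by
\[
n_x^{-1/2}\sum_{\alpha\sigma}c^\dagger_{x\alpha\sigma}A\,c_{x\alpha\sigma}\,n_x^{-1/2}
=A\,[n_x/(n_x+1)]^{1/2}.
\]
Terms not involving $x$ are unaffected. Since $\|A\|\le C_0tN$, a step costs at most
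$C_0(V+t)$. For $m<0$ use the particle-hole image of this procedure. The final state
has $|q_x|<W$ everywhere, so its charging energy is at most $\Uab W^2/2$ per site.
The variational principle now gives Eq.~(\ref{screen}).

We also note two simple bounds. The entropy is at most $\cN\ln4$, so
\begin{equation}
\av{H_0}\le\av H\le E_0+\cN T\ln4,\qquad \av{q_x^2}\le CN\quad(T\le J).
\label{apriori}
\end{equation}
The second follows from the first, because $E_0\le\|H_0\|\le C\cN$. It proves the
charge bound in Eq.~(\ref{other}).

{\it Strong Coupling, Uniformly in the Number of Bands.}
We use the usual canonical transformation \cite{MGY}. Its errors need care, since
$\sum_j|t_{ij}|$ grows with $N$. Write
$c_{i\sigma}=d_{i\sigma}+\bar d^\dagger_{i\sigma}$, where
\[
d_{i\sigma}=c_{i\sigma}(1-c^\dagger_{i,-\sigma}c_{i,-\sigma}),\qquad
\bar d_{i\sigma}=c^\dagger_{i\sigma}c^\dagger_{i,-\sigma}c_{i,-\sigma}.
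\]
Both operators destroy a single occupancy, and
$\sum_\sigma d^\dagger_{i\sigma}d_{i\sigma}
=\sum_\sigma\bar d^\dagger_{i\sigma}\bar d_{i\sigma}=p_i$. Suppressing spin sums, we
have $K=K_++K_0+K_-$ with
\[
K_-=K_+^\dagger=-\sum t_{ij}\bar d_id_j,\qquad
K_0=-\sum t_{ij}(d_i^\dagger d_j-\bar d_j^\dagger\bar d_i).
\]
Let $G=(K_+-K_-)/V$, and denote $[G,A]$ by $A'$.

Below, $A_i$ is a fixed operator on one orbital, and $u_i,v_i$ are such operators
which are odd in the fermions. Put $\hat v_i=\sum_jt_{ij}v_j$. Odd operators on
different orbitals anticommute, so
\[
\|\hat v_i\|^2\le\|\{\hat v_i,\hat v_i^\dagger\}\|\le C_0\sum_jt_{ij}^2\le C_0t^2 .
\]
Now $A_i'$ is a sum of boundedly many terms $V^{-1}\tilde A_i\hat v_i$, with
$\tilde A_i$ acting on $i$ alone. Therefore $A_i''$ consists of terms
$V^{-1}(\tilde A_i'\hat v_i+\tilde A_i\sum_jt_{ij}v_j')$. The matrix $(t_{ij})$ has
norm at most $C_0t$ and connects only neighbouring sites. Hence, for any unit
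vector $\psi$,
\begin{equation}
\|A_i'\|\le C_0\epsilon,\qquad
\sum_{i\in x}\|A_i''\psi\|^2\le C_0\epsilon^4N,\qquad
\Big\|\Big(\sum_{i\in x,\,j\in y}t_{ij}u_iv_j\Big)''\Big\|\le C_0t\epsilon^2N .
\label{norms}
\end{equation}
The last bound follows from the first two by the Leibniz rule and the Schwarz
inequality. Since $(VP/2)'=-K_+-K_-$, Taylor's formula gives
\begin{equation}
e^GH_0e^{-G}=\tfrac12VP+K_0+K_0'+[K_+,K_-]/V+{\cal O}(t\epsilon^2\cN),
\end{equation}
where the remainder is bounded in norm with an absolute constant.

In any state, the Schwarz inequality gives $|\av{K_0}_*|\le C_0t\av P_*$ and
$|\av{K_0'}_*|\le C_0t\epsilon(\cN\av P_*)^{1/2}$. Next,
\[
[K_+,K_-]=-\sum t_{ij}\big([K_+,\bar d_i]\,d_j+\bar d_i\,[K_+,d_j]\big).
\]
The second sum consists of terms
\[
\sum_jA_j\hat{\bar d}_j\hat v_j
=\sum_{ij}t_{ij}^2A_j\{\bar d_i,v_i\}-\sum_jA_j\hat v_j\hat{\bar d}_j,
\]
with $A_j$ even. All the sums with $d$ or $\bar d$ on the right have expectation at
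most $C_0t^2(\cN\av P_*)^{1/2}$. What remains is a sum of two-orbital operators which
commute with $p_i$ and $p_j$. Up to an error $C_0t^2P$, they are fixed by their values
at $p_i=p_j=0$, where the two-orbital problem gives
\[
K_-K_+=4t_{ij}^2\big(\tfrac14+s_i\circ s_j\big),\qquad
s_i\circ s_j=s^1_is^1_j+s^2_is^2_j-s^3_is^3_j .
\]
The pseudospin is defined by $s_i^1+is_i^2=c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}$
and $s^3_i=(\rho_i-1)/2$. With
$H_s=-(4/V)\sum_{i<j}t_{ij}^2(\frac14+s_i\circ s_j)$, we obtain
\begin{equation}
\big|\av{e^GH_0e^{-G}-\tfrac12VP-H_s}_*\big|\le\tfrac14V\av P_*+C_0\epsilon J\cN
\label{SW}
\end{equation}
in every state, once $\epsilon$ is below an absolute constant.

The squares of the mixing amplitudes are
$\Gamma_{\alpha\alpha'}^2=[1+\sin(4\pi\alpha\alpha'/N)]/N$. The matrix
$e^{4\pi i\alpha\alpha'/N}$ has norm at most $\sqrt{2N}$. The matrix with elements
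$M_{\alpha\alpha'}^2$ therefore differs from $\delta_{\alpha\alpha'}+\lambda^2/N$ by
at most $5/\sqrt N$ in norm. With $s_x=\sum_\alpha s_{x\alpha}$ and a constant $c_*$,
\begin{equation}
\frac{H_s}J=c_*\cN-\sum_{x\alpha}s_{x\alpha}\circ s_{x+\hat1,\alpha}
-\frac{\lambda^2}N\sum_xs_x\circ s_{x+\hat1}
+\cN\,{\cal O}\big(N^{-1/2}+t_\perp^2/t^2\big).
\label{Hs}
\end{equation}
After a rotation of alternate sites, the first sum describes independent spin-$\frac12$
Heisenberg antiferromagnetic chains. The second couples them through a mean field.

{\it Response of a Single Chain.}
Let $\cE(h)$ be the ground-state energy per site of the infinite spin-$\frac12$ chain
$\sum_x[{\bf s}_x\cdot{\bf s}_{x+1}-h(-1)^xs^3_x]$. We need the fact that
\begin{equation}
[\cE(0)-\cE(h)]/h^2\to\infty\qquad(h\to0).
\label{chain}
\end{equation}
We derive it from the loop representation of Aizenman and Nachtergaele
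\cite{AN,ADW}. Take an open chain of even length, with a product of nearest-neighbour
singlets at both ends of the time interval. Rungs are placed on each bond at rate
$\frac12$, and configurations are weighted by a factor $2$ for each loop. The
staggered spin is constant on a loop $\ell$. The field thus multiplies the partition
function by $\mathbb E\prod_\ell\cosh(h|\ell|/2)$, where $|\ell|$ is the vertical
length of $\ell$.

The loops are the cluster boundaries of the self-dual quantum random-cluster model
with cluster weight $4$ \cite{AN,ADW}. For this model, Duminil-Copin, Li and Manolescu
\cite{DLM} proved that the free and wired infinite-volume measures coincide and have
no infinite cluster. The loop measure therefore has a unique, translation-invariant
limit in the bulk. The singlet product overlaps the ground state, by Marshall's sign
rule. Jensen's inequality and $\ln\cosh u\ge\frac25\min(u^2,u)$, for $u\ge0$, then give
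\[
\cE(0)-\cE(h)\ge\tfrac1{10}h^2\,\mathbb E\min(|\ell_0|,2/h),
\]
where $\ell_0$ is the loop through a given point.

It remains to show that $\mathbb E|\ell_0|=\infty$, for which we adapt an argument of
Ref.~\cite{AN}. All clusters and dual clusters are finite, so infinitely many loops
surround the point $(\frac12,0)$. Each passes through some $(x,0)$ with $x\ge1$, and
from there it crosses $x$ successive bonds. A rung changes the number of loops by one,
so the rungs are dominated by a Poisson process of unit rate. The probability that
these bonds can be crossed with vertical length below $x/10$ is thus at most
$(x/5)^x/x!\le(e/5)^x$. The expected number of surrounding loops is at most
\[
\sum_{x\ge1}\big[\mathbb P(|\ell_0|\ge x/10)+(e/5)^x\big].
\]
This sum must diverge, which proves Eq.~(\ref{chain}).

{\it Locking of the Pair Phases.}
We now show that $\cC(\hat1)\ge g$. Let $\cE_L(h)$ be the analogue of $\cE(h)$ for a
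ring of length $L$. Denote by $r_*$ any quantity bounded by
$C_0(\epsilon+t_\perp^2/t^2+T/J)+CN^{-1/2}$.

For an upper bound on the energy, put each of the $NL^{D-1}$ chains in the ground state
of $-\sum s\circ s-h\sum s^1$, with $h>0$ and no single occupancies. This state is
unique by the Perron-Frobenius theorem. Hence $\av{s^2}=\av{s^3}=0$, and
$\av{s^1}=\bar s$ is uniform. Call the product state $\phi$. By Eqs.~(\ref{SW}) and
(\ref{Hs}), in the state $e^{-G}\phi$,
\[
\frac{\av{H_0}_*}{J\cN}\le c_*+\cE_L(h)+h\bar s-\lambda^2\bar s^2+r_*
\le c_*+\cE_L(h)+\frac{h^2}{4\lambda^2}+r_* .
\]
To use Eq.~(\ref{screen}) we must bound the charge in this state. Taylor's formula gives
\[
\|q_xe^{-G}\phi\|\le\|q_x\phi\|+\|q_x'\phi\|+\|q_x''\phi\|+\|q_x'''\| .
\]
The first term is at most $\sqrt N$, since the chains are independent. The second is at
most $C_0\epsilon\sqrt N$, since different pairs of singly occupied orbitals give
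orthogonal vectors. In the third, the part with two factors $K_+$ vanishes, because the
terms of $K_+$ commute with each other. In the remaining part $K_-$ must undo the hop
made by $K_+$, and the two-orbital problem gives
\[
q_x''\phi=-\frac4{V^2}\sum_{i\in x,\,j}t_{ij}^2(s_i^3-s_j^3)\phi .
\]
By independence this has norm at most $C_0\epsilon^2\sqrt N$. Finally,
$\|q_x'''\|\le C_0\epsilon^3N$ by Eq.~(\ref{norms}). Since $V\epsilon^3=J\epsilon/4$,
Eqs.~(\ref{screen}) and (\ref{apriori}) yield, in the Gibbs state of the full $H$,
\begin{equation}
\av{H_0}/J\cN\le c_*+\cE_L(h)+h^2/4\lambda^2+r_* .
\label{upper}
\end{equation}

For a lower bound, apply Eq.~(\ref{SW}) to the state $\av A_G=\av{e^{-G}Ae^G}$. A singly
occupied orbital is a vacancy in a pseudospin chain. It lowers the minimal energy of
that chain by at most $3J/2$, which is less than the available penalty $V/4$. Thus
\begin{equation}
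\av{H_0}/J\cN\ge c_*+\cE_L(0)-\lambda^2\av{s_0\circ s_{\hat1}}_G/N^2-r_* .
\label{lower}
\end{equation}
By Eq.~(\ref{norms}), the transformation changes $s_x/N$ by at most $C_0\epsilon$. We
have $s_x^1=N\Phi_x/2$ and $s_x^3=q_x/2$, and charge conservation makes the $s^1$ and
$s^2$ correlations equal. With Eq.~(\ref{apriori}), it follows that
$\av{s_0\circ s_{\hat1}}_G/N^2=\frac12\cC(\hat1)+r_*$. Comparison of the two bounds gives
\[
\tfrac12\lambda^2\cC(\hat1)\ge\cE_L(0)-\cE_L(h)-h^2/4\lambda^2-r_* .
\]
By Eq.~(\ref{chain}), we can choose $h$, and then $L_0$, so that
$\cE_L(0)-\cE_L(h)\ge h^2/\lambda^2$ for $L\ge L_0$. Take $\theta$ small, and then $N$
large, so that $|r_*|\le h^2/4\lambda^2$. The result is
\begin{equation}
\cC(\hat1)\ge g\equiv h^2/\lambda^4\qquad(T\le\theta J).
\label{local}
\end{equation}

Equations (\ref{SW}) and (\ref{upper}) also give $\av P_G\le C_0\epsilon^2\cN$. Each spin
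component obeys $(S_x^a)^2\le\frac14N\sum_{i\in x}p_i$, and the transformation changes
$S^a_x$ by at most $C_0\epsilon N$. This proves the spin bound in Eq.~(\ref{other}),
after reducing $\theta$ if necessary.

{\it Transfer Operator and the Infrared Bound.}
The standard infrared bound \cite{FSS,DLS} would require a pair-hopping term, which $H$
does not contain. A bound holds nevertheless if the two electrons of the pair are taken
at different times. For a real, bounded, piecewise continuous kernel $f$, define, inside
the fermionic time ordering ${\sf T}_\tau$,
\[
\Psi_x(f)=\frac1N\sum_\alpha\iint d\tau\,d\tau'f(\tau,\tau')
\big[c_{x\alpha\downarrow}(\tau)c_{x\alpha\uparrow}(\tau')
-c^\dagger_{x\alpha\downarrow}(\tau)c^\dagger_{x\alpha\uparrow}(\tau')\big].
\]
We claim that, for each direction $\mu$, all real $z_x$ and both choices of sign,
\begin{equation}
\pm\Big\langle{\sf T}_\tau\Big[\sum_xz_x(\Psi_x\mp\Psi_{x+\hat\mu})\Big]^2\Big\rangle
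\le\frac{2\|f\|_2^2}{Nt_\mu^2(1-\lambda)^2}\sum_xz_x^2 .
\label{IR}
\end{equation}
The expectation is real, since all operators are real in the occupation basis.

Diagonalize $M$ by a real rotation of the colours. Change signs of the $c$'s so that
$\zeta_\mu=1$ and the other $\zeta$'s alternate with $n=x_\mu$. Neither step changes
$\Psi_x$. Next substitute $c_x\to(-i)^nc_x$, which multiplies $\Psi_x$ by $(-1)^n$, and
write $c=(\gamma+i\tilde\gamma)/2$. If $\gamma_{n\nu}$ denotes all the Majorana operators
of layer $n$, then
\[
H=\sum_{n=1}^LH_n+\sum_{n=1}^L\sum_\nu iw_\nu\gamma_{n\nu}\gamma_{n+1,\nu},\qquad
w_\nu=\tfrac12t_\mu(1\pm\lambda).
\]
Here $\gamma_{L+1}=-\gamma_1$, because $L\equiv2\pmod4$. As a polynomial in the Majorana
operators of its layer, the interaction has real coefficients. The hopping within a layer
has imaginary coefficients, which alternate with $n$. The coefficients of $H_{n+1}$ are
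therefore the complex conjugates of those of $H_n$. This is the reflection symmetry of the
flux phase \cite{Lieb,JP}.

Divide $\beta$ into slices $l$ of width $\tau_0$, and let $\kappa=(l,\nu)$. We decouple the
hopping between layers by Grassmann fields, as in Ref.~\cite{PST}. On the bond $(n,n+1)$
introduce independent Gaussian pairs with
$\langle\!\langle\xi_{n\kappa}\bar\xi_{n\kappa}\rangle\!\rangle=1$, anticommuting with the
$\gamma$'s. Put $\eta_n=\xi_n+i\bar\xi_{n-1}$, with $\bar\xi_0=-\bar\xi_L$. In each slice,
\[
\Big\langle\!\!\Big\langle\prod_{n\nu}
\big(1+\sqrt{\tau_0w_\nu}\,\eta_{n\kappa}\gamma_{n\nu}\big)\Big\rangle\!\!\Big\rangle
=1-\tau_0\sum_{n\nu}iw_\nu\gamma_{n\nu}\gamma_{n+1,\nu}+{\cal O}(\tau_0^2).
\]
All the factors are even, so those of different layers commute. The normalized trace
${\rm tr}$ extracts the coefficient of the identity, and it factorizes over layers. The
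Trotter approximation to the normalized partition function is thus
\begin{align*}
Z_{\tau_0}&=\Big\langle\!\!\Big\langle\prod_nF_n(\eta_n)\Big\rangle\!\!\Big\rangle
=\Tr\cT_1\cdots\cT_L,\\
F_n(\eta)&={\rm tr}\prod_l\Big[e^{-\tau_0H_n}
\prod_\nu\big(1+\sqrt{\tau_0w_\nu}\,\eta_\kappa\gamma_{n\nu}\big)\Big].
\end{align*}
The operator $\cT_n$ acts on an auxiliary Fock space with modes $a_\kappa$, and has the
coherent-state kernel $F_n(\xi+i\bar\xi)$. That is, a monomial $\bar\xi\cdots\xi\cdots$
stands for $a^\dagger\cdots|0\rangle\langle0|a\cdots$.

The polynomial $F_n$ is even. Taking the adjoint conjugates its coefficients, reverses each
monomial, and sends $\xi+i\bar\xi$ to $-i(\xi+i\bar\xi)$. On a monomial of degree $2m$ the
last two operations each give $(-1)^m$, and so they cancel. Hence
$\cT_{n+1}=\cT_n^\dagger$. H\"older's inequality for Schatten norms now gives, for
arbitrary anti-Hermitian $X_n$ and real $s$,
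\begin{equation}
\Big|\Tr\prod_n\cT_ne^{sX_n}\Big|\le\|\cT_1\|_L^L=Z_{\tau_0}.
\label{holder}
\end{equation}

We choose $X_n=A_n^\dagger-A_n$, where
$A_n=\sum_{\kappa<\kappa'}y^{(n)}_{\kappa\kappa'}a_\kappa a_{\kappa'}$. Let
${\cal D}_n=\sum_{\kappa<\kappa'}y^{(n)}_{\kappa\kappa'}\partial_\kappa\partial_{\kappa'}$,
with $\partial_\kappa=\partial/\partial\eta_\kappa$. Since $F$ depends only on
$\xi+i\bar\xi$, the operator $A_n\cT_{n+1}$ has kernel $-{\cal D}_nF_{n+1}$. Likewise
$\cT_nA_n^\dagger$ has kernel $-\bar{\cal D}_nF_n$, where the bar conjugates $y$. For
imaginary $y$, therefore, $X_n$ applies ${\cal D}_n$ to layer $n$ and to layer $n+1$, and
adds the results. For real $y$ it subtracts them.

A derivative $\partial_\kappa$ inserts $\sqrt{\tau_0w_\nu}\,\gamma_\nu(l\tau_0)$ in the
time-ordered product, up to a correction of relative order $\tau_0$. The bracket in the
definition of $\Psi_x$ equals
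\[
\tfrac i2\big[\gamma_\downarrow(\tau)\tilde\gamma_\uparrow(\tau')
+\tilde\gamma_\downarrow(\tau)\gamma_\uparrow(\tau')\big].
\]
We accordingly take $y=i(-1)^nz_x\tau_0f(l\tau_0,l'\tau_0)/(2Nw_\nu)$ on these $2N$ pairs
of Majorana indices at each site $x$ of layer $n$. As $\tau_0\to0$, $\sum_nX_n$ inserts
$\sum_xz_x(\Psi_x-\Psi_{x+\hat\mu})$, written in the original gauge. If $y$ is replaced by
$iy$, it inserts $\sum_xz_x(\Psi_x+\Psi_{x+\hat\mu})$ times an imaginary unit. In both
cases the limit of $\sum|y|^2$ is at most the right-hand side of Eq.~(\ref{IR}).

By Eq.~(\ref{holder}), the coefficient of $s^2$ in the trace has nonpositive real part.
Products of $X$'s on different bonds give exactly the double insertions. On a single bond,
\[
X_n^2=(A_n^{\dagger2}+A_n^2-2A_n^\dagger A_n)-[A_n,A_n^\dagger],
\]
and the first bracket is again the double insertion. The commutator is $\sum|y^{(n)}|^2$
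minus a nonnegative one-body operator. It is averaged with the positive weight
$(\cT_{n+1}\cT_{n+1}^\dagger)^{L/2}/Z_{\tau_0}$. The sum of the double insertions is
therefore at most $\sum|y|^2$, which proves Eq.~(\ref{IR}).

Let $I_k(f)=|\Lambda|^{-1}\sum_{xy}e^{ik(x-y)}\av{{\sf T}_\tau\Psi_x\Psi_y}$ and
$Q=(\pi,\ldots,\pi)$. Taking sines and cosines for $z_x$, and using both signs, we find
\begin{equation}
|I_k(f)|\le\frac{C\|f\|_2^2}{N\Omega_k},\qquad
\Omega_k=\min_\pm\sum_\mu(1\pm\cos k_\mu),\qquad k\ne0,Q .
\label{IRk}
\end{equation}

{\it Correlations at Long Distances.}
We next convert Eq.~(\ref{IRk}) into a bound on the equal-time structure factor
$\hat\cC(k)=\av{\Phi_k\Phi_k^\dagger}$. Let $\varrho=e^{-\beta H}/\Tr e^{-\beta H}$. To an
operator $A$ associate the Hilbert-Schmidt vector
$|A,\tau)=\varrho^{1/2-\tau/\beta}A\varrho^{\tau/\beta}$. Then
\[
(A,\tau'|B,\tau)=\av{B(\tau)A(\tau')^\dagger},\qquad
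\hat\cC(k)=\|\,|\Phi_k,0)\|^2 .
\]
Three estimates are needed.

First, the pair field varies slowly in time. The function
$\hat\cC(k,\tau)=\av{\Phi_k(\tau)\Phi_k^\dagger}$ is convex and symmetric about $\beta/2$.
Its initial slope is $-\frac12\av{[\Phi_k^\dagger,[H,\Phi_k]]}$. This is bounded by $C$ for
the following reasons. The field $\Phi_x$ commutes with $P$. The hopping contributes at most
$C_0t/N$. The charging term contributes at most $C_0\Uab$, because $\|q_x\|=N$,
$\|[q_x,\Phi_x]\|\le4$ and $\|[\Phi_x,[q_x,\Phi_x]]\|\le4/N$. Hence, for $\tau\le\beta/2$,
\begin{equation}
\hat\cC(k,\tau)\ge\hat\cC(k)-C\tau,\qquad
\|\,|\Phi_k,0)-|\Phi_k,\tau)\|^2\le C\tau .
\label{slow}
\end{equation}

Second, a short delay between the two electrons has little effect. Put $\delta=N^{-4/5}$,
which is below $\beta/8$ for large $N$, and define
\[
\tilde\Phi_x=\frac1{N\delta}\sum_\alpha\int_0^\delta ds\,
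\big[c_{x\alpha\downarrow}(s)c_{x\alpha\uparrow}
-c^\dagger_{x\alpha\downarrow}(s)c^\dagger_{x\alpha\uparrow}\big].
\]
We have $c(s)-c=\int_0^sY(s')\,ds'$ with $Y=[H,c]=-\Uab q_xc+{\cal O}(1)$, and similarly
for $c^\dagger$. Thus $\|Y\|\le CN$, while $\|\varrho^{1/2}Y\|_2\le C\sqrt N$ by
Eq.~(\ref{apriori}). For $\tau\le\beta/8$, the vector $|\tilde\Phi_x-\Phi_x,\tau)$ is an
integral, of total weight $\delta$, over operators
$\varrho^{1/p}Y\varrho^{s'/\beta}c\,\varrho^{\tau/\beta}$ with $2\le p\le4$. Here $c$ stands
for a single fermion operator. By H\"older's inequality and the three-lines theorem, the
Hilbert-Schmidt norm of each is at most
\[
\|\varrho^{1/p}Y\|_p\le\|\varrho^{1/2}Y\|_2^{2/p}\,\|Y\|^{1-2/p}\le CN^{3/4}.
\]
The squared norm of $|\tilde\Phi_k-\Phi_k,\tau)$ is convex in $\tau$. On $[0,\beta/8]$ it is
therefore bounded by the sum $R(k)$ of its two end values. Parseval's identity gives
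\begin{equation}
|\Lambda|^{-1}\sum_kR(k)\le C\delta^2N^{3/2}=CN^{-1/10}.
\label{R}
\end{equation}

Third, we apply the infrared bound. For $b\le\beta/8$, let $f_+=1/b\delta$ on the region
$0<\tau'<b$, $0<\tau-\tau'<\delta$, and let $f_+=0$ elsewhere. Put
$f_-(\tau,\tau')=f_+(-\tau,-\tau')$, taking times in $[-\beta/2,\beta/2]$. Then
$\Psi_x(f_+)=b^{-1}\int_0^b\tilde\Phi_x(\tau)\,d\tau$, and the time-ordered $\Psi_x(f_-)$
is its adjoint. The squared norm of $b^{-1}\int_0^b|\tilde\Phi_k,\tau)\,d\tau$ consequently
equals $\frac14[I_k(f_++f_-)-I_k(f_+-f_-)]$. By Eq.~(\ref{IRk}), it is at most
$C/(N\delta b\,\Omega_k)$.

The triangle inequality combines the three estimates into
\[
\hat\cC(k)\le Cb+3R(k)+C/(N\delta b\,\Omega_k).
\]
We choose $b=\min[\beta/8,(N\delta\Omega_k)^{-1/2}]$ separately for each $k$, and obtain
\begin{equation}
\hat\cC(k)\le\frac{CN^{-1/10}}{\sqrt{\Omega_k}}+\frac{CTN^{-1/5}}{\Omega_k}+3R(k),
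\qquad k\neq0,Q .
\label{Sk}
\end{equation}
For $D=3$, and for $D=2$ as $T\to0$, the sum of Eq.~(\ref{Sk}) over $k\ne0,Q$ is at most
$CN^{-1/10}|\Lambda|$. Thus
\[
\cC(x)=|\Lambda|^{-1}\big[\hat\cC(0)+e^{iQx}\hat\cC(Q)\big]+{\cal O}(N^{-1/10}).
\]
The bracket is smallest when $e^{iQx}=-1$, as it is for $x=\hat1$. Equation (\ref{main2})
now follows from Eq.~(\ref{local}).

For $D=1$ we have $\Omega_k\ge\frac12\sin^2k$. For every integer $r\ge1$ we also have
$\cos kr-\cos k\ge-2\min(1,r^2\sin^2k)$, as follows from $|\sin mk|\le m|\sin k|$ on
treating even and odd $r$ separately. Therefore, as $T\to0$,
\[
\cC(1)-\cC(r)\le CN^{-1/10}\Big[1+\frac1L\sum_{k\ne0,\pi}
\frac{\min(1,r^2\sin^2k)}{|\sin k|}\Big]\le CN^{-1/10}(1+\ln r).
\]
This gives Eq.~(\ref{main1}) and completes the proof of ($i$).

{\it The Opposite Inequality.}
Let $u=\Uaa-\Uab>0$. We extend the argument of Kubo and Kishi \cite{Kubo} to a case in which
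$\Uab$ breaks the pseudospin symmetry. Since $(2s_i^1)^2=1-p_i$, the Hamiltonian is, up to a
constant, the $z=0$ member of the family
\[
H(z)=K+\tfrac12\Uab\sum_xq_x^2+\tfrac12u\sum_i(2s^1_i-z_i)^2 .
\]
In the Trotter product, decouple both squares by Gaussian fields with imaginary couplings.
A real $z$ then enters only through a phase factor.

Introduce the spinors
$\psi_i=(c_{i\uparrow},(-1)^{x_1+\cdots+x_D}c^\dagger_{i\downarrow})$. The hopping acts as
the same real matrix on both components. The fields act as real multiples of $i\sigma^3$ and
$i\sigma^1$. All these matrices commute with $i\sigma^2$ times complex conjugation, an
antiunitary operator whose square is $-1$. The fermion determinant is therefore nonnegative
\cite{WZ}, and $\Tr e^{-\beta H(z)}\le\Tr e^{-\beta H(0)}$.

Expansion to second order in $z$ bounds the susceptibility of $\sum_i2z_is^1_i$ by
$\sum_iz_i^2/u$. This gives the first inequality in Eq.~(\ref{converse}). Equation
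(\ref{slow}) holds for either sign of $V$. Integrating its first inequality up to
$\tau=\min(\beta/2,N^{-1/2})$, we find $\hat\cC(k)\le C(N^{-1/2}+T/N)$ for all $k$.
Parseval's identity completes the proof of ($ii$).

{\it Relation to the Salkola-Balatsky Approach \cite{SB}.}
The decomposition (\ref{split}), and the idea that $\Uab$ becomes harmless at large $N$, are
due to these authors. Equation (\ref{screen}) makes this idea quantitative for their own
Hamiltonian. Set $\lambda=0$, and take for $\av{\cdot}_*$ a product over colours of
particle-hole symmetric ground states of $H_0$. Then $\av{q_x^2}_*\le N$. Since $H\ge H_0$,
the ground-state energy per orbital differs from that of the attractive Hubbard chain by at
most $CN^{-1/2}$, at every coupling.

Our treatment departs from theirs in two ways. It works at strong coupling, where one-loop
scaling does not apply, and it includes a weak hopping between the bands. Some such mixing is
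necessary for ($i$). At $\lambda=0$ the charge of each band is conserved, so
$\cC(x)\le2/N$ for $x\neq0$. The divergent response (\ref{chain}) lets any fixed $\lambda>0$
remove this obstruction, much as in the mean-field theory of coupled chains \cite{SIP}. The
pseudospin chains favour pairing and density waves equally. Between the colour-symmetric
versions of these two orders, the repulsion $\Uab$ selects pairing.

Several questions remain open. We have not treated weak coupling for $\Uaa<\Uab$, fillings
other than one half, the line $\Uaa=\Uab$, or coupled chains without flux. In one dimension
we obtain a very long but finite range of order, and no asymptotic power law. Density waves
that distinguish the colours are not excluded, and statement ($ii$) concerns only intraband
on-site pairs. The constants $\theta$ and $g$, and the threshold in $N$, are not explicit.

{\it Conclusion.}
For on-site pairing at half filling and strong coupling, the condition $\Uaa<\Uab$ is sharp.
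When it holds, a large but finite number of weakly mixed bands turns purely repulsive on-site
interactions into dominant pair correlations in a chain. An arbitrarily weak hopping between
chains then gives superconducting long-range order, which in three dimensions survives at
positive temperature. When the inequality is reversed, the pair susceptibility is finite
for any number of bands.

\end{document}
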